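# Short proofs of the linear algebra of q-Manin matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chervov, Falqui, Rubtsov and Silantyev extended the theorems of Jacobi, Schur, Sylvester, Cayley–Hamilton and Newton to $q$-Manin matrices, and proved an inversion theorem for them. We derive all of these results from the definition by three short computations in the $q$-Grassmann algebra. The proofs use no antisymmetrizers, Laplace expansion or Cauchy–Binet formula. They work over any base ring and under weaker invertibility hypotheses. We also show that the determinant hypothesis in the inversion theorem cannot be dropped, which answers a question of those authors.

## 1. The theorem

Let $\Bbbk$ be a commutative ring, let $q\in\Bbbk$ be a unit, and let $\mathcal A$ be an associative unital $\Bbbk$-algebra. We identify subsets of $[n]=\{1,\dots,n\}$ with increasing sequences. For a sequence $J$ in $[n]$, write $J'$ for the complementary subset, $\Sigma J$ for the sum of its entries, and $\operatorname{inv}J$ for its number of inversions.

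For a matrix $X$ over $\mathcal A$, an increasing sequence $I=(i_1,\dots,i_m)$ and an arbitrary sequence $J=(j_1,\dots,j_m)$, put
$$
\det\nolimits_q X_{IJ}=\sum_{\sigma\in S_m}(-q)^{-\operatorname{inv}\sigma}X_{i_{\sigma(1)}j_1}\cdots X_{i_{\sigma(m)}j_m}.
$$
The empty minor is $1$. A matrix $M$ is **$q$-Manin** if, for every pair of rows $I=(i<k)$,
$$
\det\nolimits_q M_{I,(j,j)}=0\quad(\text{all }j),\qquad
\det\nolimits_q M_{I,(j,l)}+q\det\nolimits_q M_{I,(l,j)}=0\quad(j<l). \tag{1}
$$
Written out, these are the usual relations
$$
M_{ij}M_{kj}=q^{-1}M_{kj}M_{ij},\qquad [M_{ij},M_{kl}]=q^{-1}M_{kj}M_{il}-qM_{il}M_{kj}.
$$

As in [CFRS], let $e_m=\sum_{|I|=m}\det_qM_{II}$, and define the $q$-powers of $M$ by
$$
(X*Y)_{ij}=\sum_k q^{\operatorname{sgn}(k-i)}X_{ik}Y_{kj},\qquad M^{[0]}=1,\qquad M^{[m+1]}=M^{[m]}*M.
$$

The main result of [CFRS] is that the basic theorems of linear algebra hold for these matrices. It is spread over several statements there, which we collect into one.

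**Theorem 1.** *Let $M$ be an $n\times n$ $q$-Manin matrix over $\mathcal A$.*

**(a) Jacobi's ratio theorem.** *Suppose $MN=1$. Let $I$ be increasing and let $J$ be any sequence of the same length. Then*
$$
\det\nolimits_qM\cdot\det\nolimits_{q^{-1}}N_{IJ}=
\begin{cases}(-q)^{\Sigma J-\Sigma I+\operatorname{inv}J}\,\det_qM_{J'I'}&\text{if the entries of $J$ are distinct,}\\ 0&\text{otherwise.}\end{cases}
$$

**(b) Inversion.** *Suppose $MN=1$ and $\det_qM$ is left invertible. Then $NM=1$, the matrix $N$ is $q^{-1}$-Manin, and $\det_{q^{-1}}N$ is the two-sided inverse of $\det_qM$.*

**(c) Schur and Sylvester.** *Let $K\subseteq[n]$, and suppose $A=M_{KK}$ has a right inverse $Y$. Put $S=M_{K'K'}-M_{K'K}YM_{KK'}$. Then*
$$
\det\nolimits_qM=\det\nolimits_qA\cdot\det\nolimits_qS .
$$
*If $\det_qA$ is left invertible, then $S$ is $q$-Manin. If in addition $K=\{1,\dots,r\}$, then $S$ is Sylvester's matrix of normalized bordered minors:*
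$$
S_{ij}=(\det\nolimits_qA)^{-1}\det\nolimits_qM_{K\cup\{i\},\,K\cup\{j\}}\qquad(i,j>r).
$$

**(d) Cayley–Hamilton and Newton.** *We have*
$$
\sum_{k=0}^n(-1)^ke_kM^{[n-k]}=0,\qquad
m\,e_m=\sum_{k=0}^{m-1}(-1)^{m-k-1}e_k\operatorname{tr}M^{[m-k]}\quad(m\ge0).
$$

In the arXiv numbering of [CFRS], part (a) contains Theorem 4.5 and part (b) contains Theorem 4.7. Part (c) contains Proposition 4.9 and Theorem 4.10, and part (d) contains Theorems 5.6 and 5.7.

Those statements are over $\mathbb C$. They assume a two-sided inverse in (a). In (c) they assume invertibility of $M$, of both diagonal blocks, and of the three determinants.

### Earlier proofs

The Grassmann description of these matrices and their determinants is due to Manin [M]. Konvalinka [K1, K2] gave combinatorial proofs of Jacobi and Sylvester identities for matrices $1-M$ over formal power series. The case $q=1$ was developed in [CF, CFR]. In that case the classical adjugate proof of Cayley–Hamilton works. It does not extend directly to general $q$, because $\lambda-M$ need not be $q$-Manin.

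For general $q$, the shortest earlier proofs that I know are the following.

* **Jacobi.** Jing, Liu and Zhang [JLZ1, Theorem 3.3] work in a multiparameter setting. They introduce a deformed action of the symmetric group on tensor space, with antisymmetrizers $\mathsf A_m$, and use the invariance theorem
$$\mathsf A_mM_1\cdots M_m=\mathsf A_mM_1\cdots M_m\mathsf A_m .$$
They express $\mathsf A_nM_1\cdots M_n$ through the determinant, cancel factors, and evaluate on a basis tensor. The proof in [CFRS] combines a Laplace expansion with a Cauchy–Binet formula for the pair $M,M^{-1}$.
* **Schur and Sylvester.** The proof in [CFRS] inverts $M$, applies (a) and (b), and then inverts a block of $M^{-1}$. The proof of Sylvester's identity in [JLZ1] passes through Jacobi's theorem, Cayley's complementary identity and Muir's law.
* **Cayley–Hamilton and Newton.** The proofs in [CFRS, IO], and that of Newton's identities in [JLZ2], follow the method of Isaev, Ogievetsky and Pyatov [IOP]. To obtain (d) this way one needs the antisymmetrizers, the invariance theorem, a recursion for $\mathsf A_m$, and the identification of tensor traces with sums of minors.

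### What is new

The proof below has one preliminary fact, the expansion (3). After that, part (a) is one substitution, part (c) is one column operation, and part (d) is one cyclic move under a trace. The three arguments are independent of each other. None uses the auxiliary results listed above, and in particular the invariance theorem [CFRS, Theorem 5.4] is never needed.

The ideas have the following sources.

* The substitution in (a) appears in [CFRS, Proposition 4.3], and it is the Grassmann form of the cancellation in [JLZ1]. Multiplication by a complementary monomial is used for minors of size two in [CFRS, Appendix B]; compare [CF]. The saving here comes from multiplying before expanding, so that only one minor survives on each side. The deduction of (b) from (a) is the known one.
* Block column operations are classical. For $q=1$ they appear in [CFR].
* Moving a fermionic operator around a trace is Gaudin's method for proving Wick's theorem [G]; see also [C] for such traces with commuting entries. The observation in Section 5 is that the $q$-Manin relations are exactly what this method needs. It then gives the Cayley–Hamilton–Newton identities of [IOP, CFRS] directly, without division.

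Sections 2–5 contain the whole proof of Theorem 1. Section 6 recovers the application to integrable systems in [CFRS] by the standard fusion argument. Section 7 gives a new counterexample.

## 2. The Grassmann algebra

Let $\Lambda$ be the free $\Bbbk$-module with basis $\psi_I$, $I\subseteq[n]$. Set $\psi_I\psi_J=0$ if $I$ meets $J$, and otherwise
$$
\psi_I\psi_J=(-q)^{-\#\{(i,j)\in I\times J\,:\,i>j\}}\,\psi_{I\cup J}.
$$
The exponent is additive in each argument, so the product is associative. The elements $\psi_i=\psi_{\{i\}}$ satisfy the relations
$$
\xi_i^2=0,\qquad \xi_i\xi_j=-q\,\xi_j\xi_i\quad(i<j). \tag{2}
$$

Write $\xi_J=\xi_{j_1}\cdots\xi_{j_m}$. Any family satisfying (2) obeys the *sorting rule*: $\xi_J=0$ if $J$ has a repeated entry, and otherwise $\xi_J$ is $(-q)^{-\operatorname{inv}J}$ times the increasing product.

We work in $\Lambda\otimes\mathcal A$, so the $\psi_i$ commute with all of $\mathcal A$. Let $X$ be any matrix and put $\xi_j=\sum_i\psi_iX_{ij}$. Expanding and sorting the $\psi$'s gives, for every sequence $J$ of length $m$,
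$$
\xi_J=\sum_{|I|=m}\psi_I\det\nolimits_qX_{IJ}. \tag{3}
$$

From now on put
$$
\eta_j=\sum_i\psi_iM_{ij}.
$$
By (3) with $m=2$, the relations (1) say exactly that the $\eta_j$ satisfy (2). So the $\eta$'s obey the sorting rule too.

## 3. Jacobi and inversion

**Proof of (a).** Since $MN=1$, we have $\psi_j=\sum_l\eta_lN_{lj}$. Substitute this for $\psi_{j_m},\psi_{j_{m-1}},\dots,\psi_{j_1}$ in turn, each time moving the entry of $N$ to the right past the remaining $\psi$'s. This gives
$$
\eta_{I'}\,\psi_{j_m}\cdots\psi_{j_1}
=\sum_{L=(l_1,\dots,l_m)}\eta_{I'}\,\eta_{l_m}\cdots\eta_{l_1}\;N_{l_1j_1}\cdots N_{l_mj_m}. \tag{4}
$$
It remains to sort both sides.

If $L$ has distinct entries, the word $(L',l_m,\dots,l_1)$ has $mn-\Sigma L-\operatorname{inv}L$ inversions. Indeed, $L'$ is increasing, and the $n-l_a$ letters greater than $l_a$ all precede it, except those among $l_1,\dots,l_{a-1}$. So sorting this word produces the factor
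$$
s(L)=(-q)^{\Sigma L+\operatorname{inv}L-mn}.
$$

The left side of (4) is zero if $J$ has a repeated entry. Otherwise only the term $\psi_{J'}\det_qM_{J'I'}$ of $\eta_{I'}$ survives, and the left side equals $s(J)\,\psi_{[n]}\det_qM_{J'I'}$.

On the right only the rearrangements $L$ of $I$ survive, and for these $s(L)=s(I)(-q)^{\operatorname{inv}L}$. So the right side equals $s(I)\,\eta_{[n]}\det_{q^{-1}}N_{IJ}$. Since $\eta_{[n]}=\psi_{[n]}\det_qM$, part (a) follows. ∎

**Proof of (b).** Write down the left sides of (1) for $N$ and $q^{-1}$. By (a) with $m=2$, they vanish after left multiplication by $\det_qM$. Hence they vanish, and $N$ is $q^{-1}$-Manin.

By (a) with $m=n$, the element $\det_{q^{-1}}N$ is a right inverse of $\det_qM$. It therefore equals the left inverse.

Finally, if $Mv=0$ for a column $v$, then $\sum_l\eta_lv_l=0$. Left multiplication by $\eta_{\{i\}'}$ gives $\det_qM\cdot v_i=0$, so $v=0$. Apply this to the columns of $NM-1$. ∎

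## 4. Schur and Sylvester

**Proof of (c).** Put $X=YM_{KK'}$, so that $AX=M_{KK'}$. For $j\in K'$ let
$$
\theta_j=\eta_j-\sum_{k\in K}\eta_kX_{kj}=\sum_{i\in K'}\psi_iS_{ij}.
$$
A product of $\eta$'s that begins with $\eta_K$ is killed by right multiplication by any $\eta_k$ with $k\in K$. Replacing $\theta$'s by $\eta$'s from left to right therefore gives
$$
\eta_K\theta_J=\eta_K\eta_J
$$
for every sequence $J$ in $K'$.

Let $I\subseteq K'$ have the same length as $J$, and take the coefficient of $\psi_K\psi_I$. No $\psi_k$ with $k\in K$ occurs in $\theta_J$, so on the left all of these must come from $\eta_K$. By (3),
$$
\det\nolimits_qA\cdot\det\nolimits_qS_{IJ}=\text{the coefficient of $\psi_K\psi_I$ in }\eta_K\eta_J. \tag{5}
$$
The three assertions are three cases of (5).

* For $I=J=K'$, the right side is $\det_qM$.
* For length two, the relations (2) among the $\eta$'s give the relations (1) for $S$, multiplied on the left by $\det_qA$.
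* For length one and $K=\{1,\dots,r\}$, the right side is the bordered minor. ∎

## 5. Cayley–Hamilton and Newton

**Proof of (d).** Let $\rho_j$ be right multiplication by $\psi_j$ on $\Lambda$. Define a linear operator $\partial_i$ by $\partial_if=0$ and $\partial_i(f\psi_i)=f$, for monomials $f$ not containing $\psi_i$. Then
$$
\partial_i\rho_k=\delta_{ik}-q^{\operatorname{sgn}(k-i)}\rho_k\partial_i. \tag{6}
$$
For $k=i$, both sides fix $f$ and kill $f\psi_i$. For $k\ne i$, both sides kill $f$ and send $f\psi_i$ to $-q^{\operatorname{sgn}(k-i)}f\psi_k$.

Let $\Phi:\Lambda\to\Lambda\otimes\mathcal A$ be the linear map $\psi_I\mapsto\eta_I$. Regard all these maps as matrices in the basis $\psi_I$. The entries of $\rho_j$ and $\partial_i$ are scalars, and by (3) the degree-$m$ block of $\Phi$ is the matrix of $m\times m$ minors of $M$.

The $\psi$'s and $\eta$'s obey the same sorting rule, so $\Phi(f\psi_j)=\Phi(f)\eta_j$ for all $f\in\Lambda$. That is,
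$$
\Phi\rho_j=\sum_k\rho_k\Phi\,M_{kj}, \tag{7}
$$
where $M_{kj}$ multiplies every matrix entry on the right.

Let $\operatorname{Tr}_m$ denote the trace in degree $m$, so that $\operatorname{Tr}_m\Phi=e_m$. Define $n\times n$ matrices $B_m$ by
$$
(B_m)_{ij}=\operatorname{Tr}_m(\Phi\rho_j\partial_i).
$$
Apply (7), move the scalar matrix $\rho_k$ around the trace, and apply (6):
$$
(B_{m+1})_{ij}=\sum_k\operatorname{Tr}_m(\Phi\,\partial_i\rho_k)\,M_{kj}
=e_mM_{ij}-\sum_kq^{\operatorname{sgn}(k-i)}(B_m)_{ik}M_{kj}.
$$
Thus $B_{m+1}=e_mM-B_m*M$. Since $B_0=0$ and $X\mapsto X*M$ is left $\mathcal A$-linear,
$$
B_m=\sum_{k=0}^{m-1}(-1)^{m-k-1}e_kM^{[m-k]}. \tag{8}
$$

In degree $n$ we have $\rho_j\partial_i=\delta_{ij}$. So $B_n=e_n\cdot1$, and (8) is the Cayley–Hamilton identity.

In degree $m$ we have $\sum_i\rho_i\partial_i=m$. So $\operatorname{tr}B_m=me_m$, and the trace of (8) is Newton's identity. ∎

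This completes the proof of Theorem 1.

## 6. The application to Lax matrices

For completeness we deduce [CFRS, Theorem 6.6]. The argument is the usual fusion argument [KRS], applied to the quotient $\Lambda$. It does not need the product formula for the antisymmetrizer in [CFRS, Appendix A]. That this formula can be avoided is also remarked in [CFRS].

Let $\Bbbk=\mathbb C$, let $V=\mathbb C^n$ have basis $v_i$, and put
$$
R(z)=\frac{qz-q^{-1}}{z-1}\sum_iE_{ii}\otimes E_{ii}+\sum_{i\ne j}E_{ii}\otimes E_{jj}
+\frac{q-q^{-1}}{z-1}\sum_{i<j}\bigl(zE_{ij}\otimes E_{ji}+E_{ji}\otimes E_{ij}\bigr).
$$
This matrix is invertible over $\mathbb C(z)$, as one sees at $z=0$. We use the Yang–Baxter equation [J],
$$
R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12},\qquad\text{where }R_{ab}=R_{ab}(z_a/z_b).
$$

Let $L(z)$ be a matrix of Laurent series over $\mathcal A$ satisfying
$$
R(z/w)L_1(z)L_2(w)=L_2(w)L_1(z)R(z/w). \tag{9}
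$$
We compute in the $\mathbb C(z,w)$-algebra $\mathcal A((z))((w))$. Series in $z^{-1}$ are treated in the same way. Define
$$
L^{[0]}=1,\qquad L^{[m+1]}(z)=L^{[m]}(z)*L(q^{2m}z),\qquad p_m(z)=\operatorname{tr}L^{[m]}(z),
$$
$$
t_m(z)=\sum_{|I|=m}\sum_{\sigma\in S_m}(-q)^{-\operatorname{inv}\sigma}L_{i_{\sigma(1)}i_1}(z)L_{i_{\sigma(2)}i_2}(q^2z)\cdots L_{i_{\sigma(m)}i_m}(q^{2m-2}z).
$$

**Corollary 2.** *For all $k,l\ge1$, each of $t_k(z),p_k(z)$ commutes with each of $t_l(w),p_l(w)$.*

**Proof.** If $q^2=1$, then $R$ is diagonal, and (9) reads $s_{ik}L_{ij}(z)L_{kl}(w)=s_{jl}L_{kl}(w)L_{ij}(z)$ with signs $s_{ik}$. Every monomial of $t_m$ or $p_m$ has the same multiset of row indices as of column indices. So the signs cancel and the claim holds.

Now let $q^2\ne1$. The kernel of $R(q^{-2})$ is spanned by the vectors $v_i\otimes v_i$ and $v_i\otimes v_j+q\,v_j\otimes v_i$ for $i<j$. These are the relations (2), so the degree-$m$ part of $\Lambda$ is
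$$
\Lambda^m=V^{\otimes m}\Big/\sum_a\ker R_{a,a+1}(q^{-2}).
$$
An operator $T$ preserves the $a$-th kernel whenever $R_{a,a+1}(q^{-2})T=\widetilde TR_{a,a+1}(q^{-2})$ for some $\widetilde T$. Hence, by (9),
$$
T_m(z)=L_1(z)L_2(q^2z)\cdots L_m(q^{2m-2}z)
$$
descends to $\Lambda^m$. By the sorting rule its trace there is $t_m(z)$.

Adjoin a shift $\tau$ with $\tau f(z)=f(q^2z)\tau$, and put $M=L(z)\tau$. The descent of $M_1M_2=T_2(z)\tau^2$ says that $M$ is $q$-Manin. Also $e_m=t_m(z)\tau^m$ and $M^{[m]}=L^{[m]}(z)\tau^m$. By Newton's identities and induction, $p_m(z)$ is a polynomial in the series $t_k(q^{2a}z)$. It therefore suffices to show that $t_k(z)$ and $t_l(w)$ commute.

Label the factors of $V^{\otimes k}\otimes V^{\otimes l}$ by $1,\dots,k,\bar1,\dots,\bar l$. Give them the parameters $z_a=q^{2a-2}z$ and $z_{\bar b}=q^{2b-2}w$, and set
$$
\mathbf R=(R_{1\bar l}\cdots R_{1\bar1})\cdots(R_{k\bar l}\cdots R_{k\bar1})
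=(R_{1\bar l}\cdots R_{k\bar l})\cdots(R_{1\bar1}\cdots R_{k\bar1}).
$$
The two products agree because factors sharing an index occur in the same order. With $T_l(w)$ acting on the barred factors, repeated use of (9) gives
$$
\mathbf R\,T_k(z)T_l(w)=T_l(w)T_k(z)\,\mathbf R .
$$

The Yang–Baxter equation moves $R_{\bar b,\overline{b+1}}(q^{-2})$ from left to right through the first product for $\mathbf R$, exchanging two neighbouring factors in each bracket. It moves $R_{a,a+1}(q^{-2})$ through the second product in the same way. So $\mathbf R$ descends to $\Lambda^k\otimes\Lambda^l$.

The induced map is surjective on a finite-dimensional space over $\mathbb C(z,w)$, hence invertible. Thus $T_k(z)T_l(w)$ and $T_l(w)T_k(z)$ are conjugate on $\Lambda^k\otimes\Lambda^l$ by a matrix with central entries. Their traces are $t_k(z)t_l(w)$ and $t_l(w)t_k(z)$. ∎

## 7. The determinant hypothesis in (b) is necessary

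Remark 4.3 of [CFRS] asks whether a two-sided invertible $q$-Manin matrix must have a left invertible determinant. The answer is no.

**Theorem 3.** *For every field $\Bbbk$ and every $q\ne0$, there is a two-sided invertible $2\times2$ $q$-Manin matrix $M$ over a $\Bbbk$-algebra such that $\det_qM$ has no left inverse and the four entries of $M^{-1}$ freely generate a free algebra. In particular, $M^{-1}$ is not $q^{-1}$-Manin.*

**Proof.** Let $\mathcal A$ have generators $a,b,c,d,t$ and the eight relations $MN=NM=1$, where
$$
N=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad
M=\begin{pmatrix}td&-q^{-1}tb\\-q\,tc&ta\end{pmatrix}.
$$
Then
$$
\begin{pmatrix}M_{22}&-qM_{12}\\-q^{-1}M_{21}&M_{11}\end{pmatrix}M=tNM=t\cdot1 .
$$
The four entries of this equation say that $M$ is $q$-Manin and that $\det_qM=t$.

To find a basis of $\mathcal A$ we use Bergman's diamond lemma [B, Theorem 1.2]. It says the following. Suppose the defining relations are rewriting rules that lower words in a degree-lexicographic order, and that all overlap and inclusion ambiguities resolve. Then the irreducible words form a basis.

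Order the letters by $c<d<a<b<t$. For $(X,Y)=(M,N)$ or $(N,M)$, write the relations as
$$
X_{i2}Y_{2j}\longrightarrow\delta_{ij}-X_{i1}Y_{1j}.
$$
These rules lower words. Up to nonzero scalars, their left sides are
$$
tac,\quad tad,\quad tbc,\quad tbd,\qquad bta,\quad btc,\quad dta,\quad dtc .
$$
There are no inclusions. The only overlaps are $\{b,d\}\,ta\,\{c,d\}$ and $t\{a,b\}\,d\,t\{a,c\}$, where braces denote a choice of one letter. Up to scalars these are the products $X_{i2}Y_{22}X_{2j}$. Reducing such a product twice, starting from the left or from the right, gives respectively
$$
\delta_{i2}X_{2j}-\delta_{1j}X_{i1}+X_{i1}Y_{11}X_{1j}
\qquad\text{and}\qquad
\delta_{2j}X_{i2}-\delta_{i1}X_{1j}+X_{i1}Y_{11}X_{1j}.
$$
Their difference is $X_{ij}-X_{ij}=0$. So the irreducible words form a basis of $\mathcal A$.

No left side ends in $t$, so appending $t$ to an irreducible word leaves it irreducible. Hence $\mathcal At$ is spanned by nonempty basis words, and $1\notin\mathcal At$. Every left side contains $t$, so all words in $a,b,c,d$ are irreducible and therefore linearly independent. ∎

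For $q=1$, the inversion theorem [CF, Theorem 1] is stated with two-sided invertibility of $M$ as its only hypothesis, while its proof uses $(\det M)^{-1}$. Theorem 3 shows that this extra assumption is needed.

## References

[B] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.

[C] A. Chervov, *Traces of creation-annihilation operators and Fredholm's formulas*, arXiv:q-alg/9703017.

[CF] A. Chervov, G. Falqui, *Manin matrices and Talalaev's formula*, J. Phys. A 41 (2008), 194006; arXiv:0711.2236.

[CFR] A. Chervov, G. Falqui, V. Rubtsov, *Algebraic properties of Manin matrices 1*, Adv. Appl. Math. 43 (2009), 239–315; arXiv:0901.0235.

[CFRS] A. Chervov, G. Falqui, V. Rubtsov, A. Silantyev, *Algebraic properties of Manin matrices II: q-analogues and integrable systems*, Adv. Appl. Math. 60 (2014), 25–89; arXiv:1210.3529.

[G] M. Gaudin, *Une démonstration simplifiée du théorème de Wick en mécanique statistique*, Nucl. Phys. 15 (1960), 89–91.

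[IO] A. Isaev, O. Ogievetsky, *Half-quantum linear algebra*, arXiv:1303.3991.

[IOP] A. Isaev, O. Ogievetsky, P. Pyatov, *Generalized Cayley–Hamilton–Newton identities*, Czechoslovak J. Phys. 48 (1998), 1369–1374; arXiv:math/9809047.

[J] M. Jimbo, *A q-analogue of U(gl(N+1)), Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986), 247–252.

[JLZ1] N. Jing, Y. Liu, J. Zhang, *Quantum algebra of multiparameter Manin matrices*, arXiv:2303.12608.

[JLZ2] N. Jing, Y. Liu, J. Zhang, *Quantum super Manin matrices*, arXiv:2510.04119.

[K1] M. Konvalinka, *A generalization of Foata's fundamental transformation and its applications to the right-quantum algebra*, arXiv:math/0703203.

[K2] M. Konvalinka, *Non-commutative Sylvester's determinantal identity*, Electron. J. Combin. 14 (2007), R42.

[KRS] P. Kulish, N. Reshetikhin, E. Sklyanin, *Yang–Baxter equation and representation theory I*, Lett. Math. Phys. 5 (1981), 393–403.

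[M] Yu. I. Manin, *Quantum Groups and Non-Commutative Geometry*, Centre de Recherches Mathématiques, Montréal, 1988.
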